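\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Combinatorial Types of Mono-monostatic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex body with a given center of mass is mono-monostatic if it has only two equilibria. We show that every polytope, in every dimension, is projectively equivalent to one that can be weighted so as to be mono-monostatic, the only exceptions being triangles and tetrahedra. In dimension three this proves a conjecture of Alm\'adi, Dawson, Domokos and Reg\H{o}s. We then impose uniform density. In all sufficiently large dimensions, every polytope is projectively equivalent to a homogeneous mono-monostatic one. In dimension three, every combinatorial type of large enough treewidth has a homogeneous mono-monostatic realization. The three results rest on one principle, which transfers the property from a limit polytope to approximations with boundedly many vertices.

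2020 \textit{Mathematics Subject Classification}: 52B11, 52B10, 70C20
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A convex body placed on a horizontal plane is in equilibrium when its center of mass lies directly above a point of contact. There are always two such positions, given by the boundary points nearest to and farthest from the center of mass. Bodies with no further equilibrium are called \emph{mono-monostatic}. A ball with an off-center weight is an example. Answering a question of Arnold, V\'arkonyi and Domokos~\cite{VD} found an example of uniform density, now known as the G\"omb\"oc.

Polytopes are harder to handle, since each of their faces is a potential carrier of an equilibrium. Their combinatorics can even be an obstruction: no tetrahedron is mono-monostatic, whatever its shape and wherever its center of mass. This raises the question of which face lattices are compatible with having only two equilibria. It can be asked for \emph{weighted} polytopes, whose center of mass is an arbitrary interior point, and for \emph{homogeneous} ones, whose center of mass is the centroid. We answer it in all dimensions for the former, and in all large dimensions for the latter.

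\subsection{Related work}

The study of polytopes with few equilibria goes back to a problem of Conway and Guy~\cite{CG,GG} on \emph{monostable} polyhedra, that is, polyhedra that can rest on only one face. Homogeneous monostable polyhedra exist, and none of them is a tetrahedron. Dawson~\cite{Da} showed that homogeneous simplices can be monostable in high dimension.

Monostability constrains only the equilibria carried by facets, and mono-monostatic polyhedra came much later. L\'angi~\cite{La} proved that homogeneous ones exist in $\R^3$ by truncating a smooth example, and an explicit one has recently been given in~\cite{SG}. Domokos and Kov\'acs~\cite{DK} found an example made of $21$ equal point masses. In these works the combinatorial type is an outcome of the construction and cannot be chosen in advance.

The closest work to ours is that of Alm\'adi, Dawson, Domokos and Reg\H{o}s~\cite{ADDR}. They prove that weighted tetrahedra are never mono-monostatic, exhibit a weighted pyramid over a quadrilateral that is, and deduce that every face vector of a $3$-polytope other than $(4,6,4)$ is attained by some weighted mono-monostatic polytope. Since a face vector rarely determines the face lattice, they close with the conjecture that \emph{every combinatorial type of $3$-polytope, except the tetrahedron, has a member with a mono-monostatic weighting}.

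\subsection{Contributions and outline of the paper}

Our approach is to degenerate a given polytope to a much simpler one, on which the equilibria can be controlled. Closeness alone does not preserve the number of equilibria, because one equilibrium of the limit may split into many. In Section~\ref{sec:limits} we show that a generic linear map prevents this, as long as the approximating polytopes have boundedly many vertices (Theorem~\ref{thm:transfer}). Linear maps preserve centroids, so the same statement serves in the weighted and in the homogeneous setting.

In Section~\ref{sec:weighted} we treat weighted polytopes. We prove the conjecture of~\cite{ADDR}, with projective equivalence in place of combinatorial equivalence, and we extend it to every dimension (Theorem~\ref{thm:weighted}):
\begin{quote}
\emph{A polytope of dimension $d\geq 2$ is projectively equivalent to a weighted mono-monostatic polytope if and only if it is neither a triangle nor a tetrahedron.}
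\end{quote}

In Section~\ref{sec:high} we show that, in high dimension, uniform density imposes no restriction at all (Theorem~\ref{thm:high}):
\begin{quote}
\emph{There is an absolute constant $d_0$ such that every polytope of dimension $d\geq d_0$ is projectively equivalent to a homogeneous mono-monostatic polytope.}
\end{quote}

In Section~\ref{sec:three} we return to $\R^3$, where we use graph minors instead of projective degenerations (Theorem~\ref{thm:three}):
\begin{quote}
\emph{There is an absolute constant $\tau$ such that every $3$-polytope whose graph has treewidth at least $\tau$ is combinatorially equivalent to a homogeneous mono-monostatic polytope.}
\end{quote}
The constants $d_0$ and $\tau$ produced by our proofs are very large, and we do not try to estimate them.

\section{Preliminary notions}

All polytopes are convex and full-dimensional in a Euclidean space of dimension $d$, with $d\geq2$ unless otherwise stated. Convergence of polytopes refers to the Hausdorff distance. The face \emph{exposed} by a vector $u$ is the face on which $\ip{u}{\cdot}$ is maximal.

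\subsection{Equilibria and polarity}

A \emph{weighted polytope} is a polytope together with an interior point, which we place at the origin. It is \emph{homogeneous} if the origin is its centroid.

\begin{definition}
Let $C$ be a closed convex set containing the origin. An \emph{equilibrium} of $C$ is a point $p\in C\setminus\{0\}$ such that $\ip{p}{x}\leq |p|^2$ for all $x\in C$. A weighted polytope is \emph{mono-monostatic} if it has exactly two equilibria.
\end{definition}

A nearest and a farthest boundary point of a weighted polytope are distinct equilibria, so it always suffices to prove that there are at most two. A nearest point lies in the relative interior of a facet. A farthest point $v$ is a vertex, and every vector close enough to $v$ exposes exactly $\{v\}$. Thus a mono-monostatic polytope has one stable equilibrium, one unstable equilibrium, both nondegenerate, and no saddle of any index.

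If $C$ is given by finitely many inequalities $\ip{y_i}{x}\leq a_i$, then by Farkas' lemma every equilibrium can be written as
\begin{equation}\label{eq:kkt}
p=\sum_i\lambda_iy_i,\qquad \lambda_i\geq0,\qquad \lambda_i\,\bigl(a_i-\ip{y_i}{p}\bigr)=0 .
\end{equation}

Write $C^\circ=\{u : \ip{u}{x}\leq1 \text{ for all } x\in C\}$ and $p^*=p/|p|^2$. The first part of the next lemma is the polar duality used in~\cite{DKLRV}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] A point $p$ is an equilibrium of $C$ if and only if $p^*$ is an equilibrium of $C^\circ$.
\item[(ii)] If weighted polytopes $P_n$ converge to a weighted polytope $Q$, then every accumulation point of equilibria of the $P_n$ is an equilibrium of $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Being an equilibrium means that $p\in C$ and $p^*\in C^\circ$. This is symmetric because $C^{\circ\circ}=C$, whence~(i). For~(ii), the defining inequalities pass to the limit, and the equilibria lie on the boundaries $\partial P_n$, which stay away from the origin.
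\end{proof}

\subsection{Projective equivalence}

The cone over a polytope $P\subset\R^d$ is $\widehat P=\{(t,tx): t\geq0,\ x\in P\}$. Two polytopes are \emph{projectively equivalent} if their cones are linearly isomorphic. They then have the same face lattice. The cone over $P^\circ$ is isomorphic to the dual cone of $\widehat P$. Hence projectively equivalent polytopes have projectively equivalent polars, whichever interior points are taken as origins.

\begin{definition}
A polytope $P$ \emph{degenerates} to a polytope $Q$ of the same dimension if $Q$ is a limit of polytopes projectively equivalent to $P$.
\end{definition}

A projective map that sends $Q$ to a polytope is defined on a neighborhood of $Q$. So if $P$ degenerates to $Q$, then it degenerates to every polytope projectively equivalent to $Q$. By a diagonal argument, degeneration is therefore transitive.

\section{Mono-monostatic limits}\label{sec:limits}

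\subsection{The transfer theorem}

\begin{theorem}[Transfer]\label{thm:transfer}
Let $Q$ be a mono-monostatic weighted polytope, and let $P_n\to Q$ be polytopes with a bounded number of vertices. Then there is an invertible linear map $A$ such that $AP_n$ is mono-monostatic for infinitely many $n$.
\end{theorem}

\begin{proof}
We may assume that every $P_n$ has the origin in its interior. Let $v$ be the farthest vertex of $Q$, and $w$ that of $Q^\circ$. The equilibria of $Q$ are $v$ and $w^*$.

We first observe that, for $A$ close to the identity, the only equilibria of $AQ$ are $Av$ and $(A^{-T}w)^*$. Indeed, by Lemma~\ref{lem:basic}(ii), an equilibrium $p$ of $AQ$ is close to $v$ or to $w^*$. In the first case $A^Tp$ is close to $v$, so it exposes the face $\{v\}$ of $Q$. This face contains $A^{-1}p$, so $p=Av$. In the second case the same argument applies to $p^*$ and $(AQ)^\circ=A^{-T}Q^\circ$.

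The polytopes $P_n^\circ$ also have boundedly many vertices. Passing to a subsequence, we may label the vertices of the $P_n$ by a fixed finite set, in such a way that each normalized difference of two distinct vertices converges. We do the same for the $P_n^\circ$. This yields two finite sets $D$ and $D'$ of limit unit vectors. We fix $A$, close enough to the identity for the previous paragraph to apply, such that
\begin{equation}\label{eq:generic}
\ip{Av}{Ae}\neq0\quad(e\in D),\qquad \ip{A^{-T}w}{A^{-T}e'}\neq0\quad(e'\in D').
\end{equation}
This is possible because each left-hand side is a real analytic function of $A$ that does not vanish identically on the connected group $\mathrm{GL}_d^+(\R)$.

Suppose that $AP_n$ has at least three equilibria for infinitely many $n$. Along a further subsequence, two distinct equilibria $p_n\neq p_n'$ converge to the same equilibrium of $AQ$. Assume first that the limit is $Av$. The faces of $AP_n$ exposed by $p_n$ and $p'_n$ contain $p_n$ and $p_n'$ respectively, so they are not reduced to one and the same vertex. We can therefore choose distinct vertices $x_n$ and $x_n'$ in the first and second face. They satisfy
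\[
\ip{p_n}{x_n'-x_n}\leq0\leq\ip{p_n'}{x_n'-x_n}.
\]
Dividing by $|A^{-1}(x_n'-x_n)|$ and passing to the limit along a subsequence gives $\ip{Av}{Ae}=0$ for some $e\in D$, contrary to~\eqref{eq:generic}. If the limit is $(A^{-T}w)^*$, the same argument applies to the polars. Hence $AP_n$ is mono-monostatic for all large $n$ in our first subsequence.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $Q$ be a weighted (resp.\ homogeneous) mono-monostatic polytope, and let $P_n\to Q$ be polytopes of a fixed combinatorial type. Then some $P_n$ has an affine image that is a weighted (resp.\ homogeneous) mono-monostatic polytope. In particular, every polytope that degenerates to $Q$ is projectively equivalent to such a polytope.
\end{corollary}

\begin{proof}
The weighted case is Theorem~\ref{thm:transfer}. In the homogeneous case the centroids of the $P_n$ tend to the origin. We translate them to the origin before applying the theorem, and linear maps keep them there.
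\end{proof}

\subsection{Degeneration to pyramids and simplices}

The following degenerations are classical in the projective geometry of convex sets, see~\cite{Be}. We include the short proof.

\begin{proposition}\label{prop:degenerate}
Every $d$-polytope degenerates to a pyramid over any one of its facets, and also to a $d$-simplex.
\end{proposition}

\begin{proof}
Let $F$ be a facet of $P$, and let $a$ be an interior vector of $\widehat P$. Write the vectors of $\R^{d+1}$ as $x+sa$ with $x$ in the span of $\widehat F$. For $t>0$, the cone
\[
C_t=\{x+sa : x+(s/t)a\in\widehat P\}
\]
is linearly isomorphic to $\widehat P$. It contains $C=\widehat F+\R_+a$, which is the cone over a pyramid with base $F$. Every limit of unit vectors of $C_t$, as $t\to\infty$, has $s\geq0$ and $x\in\widehat F$, so it lies in $C$. Take a linear form $\psi$ that is positive on $C\setminus\{0\}$. It follows that $C_t\cap\{\psi=1\}$ is a polytope for large $t$, and that it converges to $C\cap\{\psi=1\}$. This proves the first claim.

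Pyramids over projectively equivalent bases are projectively equivalent. So if $F$ degenerates to a simplex, then so does the pyramid over $F$. The second claim follows by transitivity and induction on $d$, starting from segments.
\end{proof}

\section{The case of weighted polytopes}\label{sec:weighted}

\subsection{Facets at geometrically increasing distances}\label{sec:chain}

All our constructions use a chain of facets whose normals are almost orthonormal, and whose distances to the origin grow geometrically. The idea of making each facet tip onto a nearer one is that of Conway's spiral, see~\cite{GG,DK}. Here we need it to exclude equilibria on faces of all dimensions at once.

Let $(b_j)_{j\in J}$ be a finite family of vectors in $\R^r$. Let $n_j=(e_j,b_j)\in\R^J\oplus\R^r$, where $(e_j)$ is the standard basis, and let $E$ be the Euclidean space with basis $(n_j)_{j\in J}$. A point $p\in E$ has two systems of coordinates, $\xi$ and $\eta$, given by
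\[
p=\sum_j\xi_jn_j,\qquad \eta_j=\ip{n_j}{p}.
\]
With $z=\sum_j\xi_jb_j$, they are related by
\begin{equation}\label{eq:z}
\eta_j-\xi_j=\ip{b_j}{z}.
\end{equation}
Given $X\subseteq J$, the \emph{mixed coordinates} of $p$ are $\zeta_j=\eta_j$ for $j\in X$ and $\zeta_j=\xi_j$ for $j\notin X$. Substituting~\eqref{eq:z} in the definition of $z$ gives
\begin{equation}\label{eq:mixed}
M_Xz=\sum_{j\in J}\zeta_jb_j,\qquad\text{where } M_X=\mathrm{Id}+\sum_{j\in X}b_jb_j^T .
\end{equation}
The matrix $M_X$ is positive definite, so $z$, $\xi$ and $\eta$ are linear functions of $\zeta$.

\begin{definition}
The family $(b_j)$ is \emph{small} if, for all $X\subseteq J$, the number $\ip{b_j}{M_X^{-1}b_k}$ has the same sign as $\ip{b_j}{b_k}$ whenever the latter is nonzero.
\end{definition}

Every family becomes small once multiplied by a small enough positive number. Suppose now that $J$ contains an interval of integers $I=\{\alpha,\dots,\omega\}$, and consider the two conditions:
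\begin{itemize}
\item[$(+)$] for each $k\in I\setminus\{\alpha\}$ there is $j\in I$ with $j<k$ and $\ip{b_j}{b_k}>0$;
\item[$(-)$] for each $k\in I\setminus\{\omega\}$ there is $j\in I$ with $j>k$ and $\ip{b_j}{b_k}<0$.
\end{itemize}

\begin{lemma}\label{lem:ends}
Let $(b_j)$ be small. For $K$ large enough, depending only on $(b_j)$, the following holds for all $p\in E$.
\begin{itemize}
\item[(i)] Assume $(+)$. Suppose that $p\neq0$, that $\xi_j=0$ for $j\notin I$, and that for each $j\in I$ we have $\xi_j\geq0$ and $\eta_j\leq K^j$, with equality in at least one of the two. Then $p=K^\alpha n_\alpha/|n_\alpha|^2$.
\item[(ii)] Assume $(-)$. Suppose that, for some $\Lambda>0$ and some nonempty $T\subseteq I$,
\[
\xi_j=-\Lambda K^{-j}\ \ (j\in T),\qquad |\eta_j|\leq\Lambda K^{-\omega-1}\ \ (j\in J\setminus T),\qquad \eta_j-\xi_j\leq2\Lambda K^{-j}\ \ (j\in I).
\]
Then $T=\{\omega\}$.
\end{itemize}
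\end{lemma}

\begin{proof}
By~\eqref{eq:z} and~\eqref{eq:mixed} we have $\eta_j-\xi_j=\sum_i\zeta_i\ip{b_j}{M_X^{-1}b_i}$. Since the family is small, there is $c>0$ depending only on it such that, for large $K$ and all $X$,
\begin{equation}\label{eq:dominant}
\zeta_k\ip{b_j}{b_k}>0\ \text{ and }\ \max_{i\neq k}|\zeta_i|\leq|\zeta_k|/K\quad\Longrightarrow\quad\eta_j-\xi_j\geq c\,|\zeta_k| .
\end{equation}

For (i), take $X=\{j:\xi_j>0\}$ and $k=\max X$. Then $\zeta_i=K^i$ on $X$ and $\zeta_i=0$ elsewhere. If $k>\alpha$, take $j<k$ as in $(+)$. By~\eqref{eq:dominant} we get $cK^k\leq\eta_j-\xi_j\leq K^{k-1}$, which is false for large $K$. So $X=\{\alpha\}$, and $p$ is determined by $\eta_\alpha=K^\alpha$.

For (ii), take $X=J\setminus T$ and $k=\min T$. Then $\zeta_k=-\Lambda K^{-k}$, and $|\zeta_i|\leq\Lambda K^{-k-1}$ for $i\neq k$. If $k<\omega$, take $j>k$ as in $(-)$. By~\eqref{eq:dominant} we get $c\Lambda K^{-k}\leq2\Lambda K^{-k-1}$, which is again false for large $K$.
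\end{proof}

\subsection{Simplices}

\begin{proposition}\label{prop:wsimplex}
For every $d\geq4$ there is a weighted mono-monostatic $d$-simplex.
\end{proposition}

\begin{proof}
Let $J=I=\{1,\dots,d\}$. Any pattern of signs is realized by the off-diagonal entries of a Gram matrix, since the diagonal can be taken large. Choose a small family in which $\ip{b_j}{b_k}$ is positive for the pairs
\[
\{1,2\},\ \{1,3\},\ \dots,\ \{1,d-1\},\ \{2,d\},
\]
and negative for all other pairs $j\neq k$. Then $(+)$ holds. So does $(-)$, using the pair $\{k,d\}$ for $k\neq2$ and the pair $\{2,3\}$ for $k=2$. The latter is negative because $d\geq4$.

Fix $K$ as in Lemma~\ref{lem:ends}. For $W>0$, consider the simplex
\[
\Bigl\{p\in E:\ \eta_j\leq K^j\ (j\in I),\quad-\sum_jK^{-j}\eta_j\leq W\Bigr\}.
\]
By~\eqref{eq:kkt}, an equilibrium has $\xi_j=\lambda_j-\Lambda K^{-j}$, where $\lambda_j$ and $\Lambda$ are the multipliers of the inequalities above. By Lemma~\ref{lem:ends}(i), at most one equilibrium has $\Lambda=0$.

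Suppose $\Lambda>0$. Then $-\sum_jK^{-j}\eta_j=W$, so $T=\{j:\eta_j<K^j\}$ is nonempty. The mixed coordinates for $X=I\setminus T$ are $K^j$ on $X$ and $-\Lambda K^{-j}$ on $T$. If $\Lambda\leq K^{2d+1}$, they are bounded independently of $W$, and hence so is $\eta$. This is impossible once $W$ is large. So $\Lambda>K^{2d+1}$, and since $\eta_j-\xi_j\leq K^j+\Lambda K^{-j}$, Lemma~\ref{lem:ends}(ii) gives $T=\{d\}$. The equilibrium is then the vertex opposite the facet $\eta_d=K^d$.
\end{proof}

\subsection{Polytopes with a simple vertex}

Recall that a vertex of a $d$-polytope is \emph{simple} if it lies on exactly $d$ facets.

\begin{proposition}\label{prop:simple}
Suppose that $P$ has a simple vertex $w$, and another vertex $v$ that is not joined to $w$ by an edge. Then $P$ is projectively equivalent to a weighted mono-monostatic polytope.
\end{proposition}

\begin{proof}
Send to infinity a hyperplane that meets $P$ only at $v$. This turns $P$ into an unbounded polyhedral set $P_\infty$ whose recession cone is a ray $\R_+e$. Choose affine coordinates $\eta_1,\dots,\eta_d$ in which $w$ is the origin and the tangent cone of $P_\infty$ at $w$ is $C=\{\eta_1\leq0,\dots,\eta_d\leq0\}$. The ray $\R_+e$ is the image of the segment $[w,v)$, so it lies in $C$ and is not an extreme ray. After permuting and rescaling the coordinates, the numbers $\chi_j=-\eta_j(e)$ belong to $\{0,1\}$, and $\chi_1=\chi_2=1$.

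We now choose the Euclidean structure. In the setting of Section~\ref{sec:chain}, with $J=I=\{1,\dots,d\}$, let $b_j=\varepsilon\beta_j$, where
\[
\beta_1=(1,0),\qquad \beta_j=(1,2)\ \text{ if } j>1 \text{ and } \chi_j=1,\qquad \beta_j=(1,-2)\ \text{ if } \chi_j=0 .
\]
Condition $(+)$ holds since $\ip{\beta_1}{\beta_j}=1$. We identify our space with $E$ through the coordinates $\eta$. By~\eqref{eq:z},
\[
\xi_j(e)=-\chi_j+\varepsilon^2\sum_i\chi_i\ip{\beta_j}{\beta_i}+O(\varepsilon^4).
\]
When $\chi_j=0$, the sum is at most $1-3<0$. So we can fix $\varepsilon>0$ such that the family $(b_j)$ is small and $\xi_j(e)<0$ for all $j$. Then $\ip{e}{x}=\sum_j\xi_j(e)\eta_j(x)$ is positive on $C\setminus\{0\}$.

Fix $K$ as in Lemma~\ref{lem:ends}, and let $o$ be the point with $\eta_j(o)=-K^j$. By part~(i) of that lemma, $C-o$ has at most one equilibrium, and by scaling so does $C-to$ for every $t>0$. For small $t$, the point $to$ is interior to $P_\infty$. If $y-to$ is an equilibrium of $P_\infty-to$, then $\ip{y-to}{e}\leq0$, because $e$ is a recession direction. As $y\in C$, this forces $|y|=O(t)$. The sets $P_\infty$ and $C$ coincide near the origin, so $y-to$ is an equilibrium of $C-to$. We can therefore fix $t$ such that $P_\infty-to$ has at most one equilibrium.

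It remains to bring $v$ back from infinity, which we do on the polar side. The set $R=(P_\infty-to)^\circ$ is a polytope, projectively equivalent to the polars of $P$. Its tangent cone at the origin is the half-space $\{\ip{e}{\cdot}\leq0\}$, so the origin is in the relative interior of a facet. By Lemma~\ref{lem:basic}(i), its only equilibrium is its farthest vertex $q$. For small $\delta>0$, the translate $R+\delta e$ has the origin in its interior. As $\delta\to0$, its equilibria can accumulate only at $0$ and at $q$. Those near $0$ lie in the relative interior of a single facet, so there is at most one. Those near $q$ expose the vertex $q+\delta e$, so they are equal to it. Hence $R+\delta e$ is mono-monostatic for small $\delta$. So is its polar, which is projectively equivalent to $P$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:weighted}
A polytope of dimension $d\geq2$ is projectively equivalent to a weighted mono-monostatic polytope if and only if it is neither a triangle nor a tetrahedron.
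\end{theorem}

\begin{proof}
A triangle has at least two acute vertices, and these are equilibria for every interior center. Together with a nearest boundary point, this makes three. By~\cite[Theorem~2]{ADDR}, no weighted tetrahedron has both a unique facet and a unique vertex carrying an equilibrium. This proves necessity.

Conversely, let $P$ be any other polytope. If $d=2$, Proposition~\ref{prop:simple} applies directly. If $d\geq4$, then $P$ degenerates to the simplex of Proposition~\ref{prop:wsimplex} by Proposition~\ref{prop:degenerate}, and Corollary~\ref{cor:transfer} applies.

Let $d=3$. The tetrahedron is the only $3$-polytope that is both simple and simplicial, so $P$ or its polar has a facet with at least four vertices. By Lemma~\ref{lem:basic}(i), we may assume that $P$ does. Then $P$ degenerates to a pyramid over this facet. The base vertices of the pyramid are simple, and two of them are not adjacent. We conclude by Proposition~\ref{prop:simple} and Corollary~\ref{cor:transfer}.
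\end{proof}

\section{The case of homogeneous polytopes in high dimension}\label{sec:high}

\begin{theorem}\label{thm:high}
There is $d_0$ such that every polytope of dimension $d\geq d_0$ is projectively equivalent to a homogeneous mono-monostatic polytope.
\end{theorem}

By Proposition~\ref{prop:degenerate} and Corollary~\ref{cor:transfer}, it suffices to provide a homogeneous mono-monostatic simplex to degenerate to. In Proposition~\ref{prop:wsimplex}, intermediate values of the multiplier $\Lambda$ were excluded by moving the last facet far away, which places the center of mass near a vertex. Here we exclude them using additional \emph{heavy} inequalities. We then split each heavy inequality into many facets, so that the origin becomes the centroid.

\subsection{The limit simplex}

Let $I=\{-300,\dots,300\}$ be the set of \emph{light} indices. Let $H$ be a disjoint set of $13$ \emph{heavy} indices $k$, with positions $h_k$ ranging over $\{-300,-250,\dots,250,300\}$. Put $J=I\sqcup H$.

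\begin{lemma}\label{lem:vectors}
There is a small family $(b_j)_{j\in J}$ in $\R^{15}$ satisfying $(+)$ and $(-)$, such that:
\begin{itemize}
\item[(a)] any $15$ of the $b_j$ are linearly independent;
\item[(b)] for every $z\neq0$, among any $19$ consecutive light indices there is $j$ with $\ip{b_j}{z}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_0,\dots,u_{15}$ be the vertices of a regular simplex centered at the origin. Choose orthonormal vectors $e,f$ with $\ip{f}{u_i}\neq0$ for all $i$. For a small $\delta>0$, set
\[
b_{-300}=e,\qquad b_{-299}=f+\delta e,\qquad b_{-298}=-f+\delta e,\qquad b_j=u_{j\bmod16}\quad(-297\leq j\leq300).
\]
Any $19$ consecutive vectors include all the $u_i$, whence (b). The second and third vectors have positive product with the first, and each $u_i$ has positive product with the second or the third, whence $(+)$. Distinct $u_i$ have negative products, and every nonzero vector has negative product with some $u_i$, whence $(-)$. These conditions are open. We add the heavy vectors, perturb the whole family to obtain (a), and rescale it to make it small.
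\end{proof}

We fix this family, and keep the notation of Section~\ref{sec:chain}. Every large $d$ can be written as
\[
d=600+13w+w_\star
\]
with integers $w\leq w_\star\leq2w$. Let $K=w^{1/100}$. Below, all implied constants depend only on the family $(b_j)$, and $o(\cdot)$ refers to $d\to\infty$. For $k\in H$, let $g_k=h_k/2-100$ if $h_k\geq0$, and $g_k=h_k/2+100$ otherwise. Then
\begin{equation}\label{eq:g}
|h_k-g_k|\geq100,\qquad |h_k-2g_k|=200,\qquad g_k\leq75 .
\end{equation}
To each index in $J$, and to one more index $\star$, we attach the following data:
\[
\begin{array}{l|cccc}
 & w_j & a_j & c_j=w_j/a_j & \sigma_j\\ \hline
j\in I & 1 & K^{j} & K^{-j} & 1\\
k\in H & w & K^{50+h_k} & K^{50-h_k} & K^{50+h_k-g_k}\\
\star & w_\star & w_\star & 1 & w_\star
\end{array}
\]
Let $n_\star=-\sum_{j\in J}c_jn_j\in E$. For $j\in J\cup\{\star\}$, let $E_j\subset\R^{w_j}$ be the hyperplane of vectors with zero sum, and let $f_{j,1},\dots,f_{j,w_j}$ be the orthogonal projections onto $E_j$ of the standard basis vectors. For a light index, $E_j=0$. The orthogonal sum $V=E\oplus\bigoplus_jE_j$ has dimension $d$. We define
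\[
\Delta=\bigl\{p\in V:\ \ip{n_j+\sigma_jf_{j,i}}{p}\leq a_j\ \text{ for all } j\in J\cup\{\star\},\ 1\leq i\leq w_j\bigr\}.
\]
The $d+1$ vectors $y_{j,i}=(n_j+\sigma_jf_{j,i})/a_j$ span $V$, and their sum is $\sum_{j\in J}c_jn_j+n_\star=0$. Therefore $\Delta$ is a simplex, with barycentric coordinates $(1-\ip{y_{j,i}}{p})/(d+1)$. Its centroid is the origin.

\subsection{The equilibrium equations}

Let $p$ be an equilibrium of $\Delta$, with multipliers $\lambda_{j,i}$ as in~\eqref{eq:kkt}. Put $\lambda_j=\sum_i\lambda_{j,i}$ and $\Lambda=\lambda_\star$. Let $s_j=a_j-\ip{n_j}{p}$. This is the average slack of the $w_j$ inequalities with index $j$, so $s_j\geq0$. The coordinates of the component of $p$ in $E$ are
\[
\xi_j=\lambda_j-\Lambda c_j,\qquad \eta_j=a_j-s_j\qquad(j\in J).
\]
Consequently,
\begin{gather}
\eta_j-\xi_j\leq a_j+\Lambda c_j\qquad(j\in J),\label{eq:upper}\\
s_\star=w_\star+\sum_{j\in J}c_j\eta_j=d+1-\sum_{j\in J}c_js_j .\label{eq:star}
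\end{gather}
For a light index we have $\lambda_js_j=0$. For the other indices, we have the following substitute.

\begin{lemma}\label{lem:partial}
Let $j\in H\cup\{\star\}$. If $\lambda_j>0$ and $s_j>0$, then $\sigma_j^2/w_j^2\leq s_j/\lambda_j\leq\sigma_j^2$.
\end{lemma}

\begin{proof}
The component of $p$ in $E_j$ is $\sigma_j\sum_i\lambda_{j,i}f_{j,i}$. So the slack of inequality $(j,i)$ is $s_j-\sigma_j^2(\lambda_{j,i}-\lambda_j/w_j)$. It vanishes when $\lambda_{j,i}>0$, hence the nonzero $\lambda_{j,i}$ are all equal. If there are $m$ of them, then $s_j/\lambda_j=\sigma_j^2(1/m-1/w_j)$, and $1\leq m\leq w_j-1$ by hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

We show that $\Delta$ has at most two equilibria when $d$ is large. This follows from the four assertions below, in which $p$ is an arbitrary equilibrium.
\begin{itemize}
\item[(i)] With $\rho=\max(K^{-300},\Lambda^{1/2},\Lambda K^{-300})$, all the $\xi_j$ and $\eta_j$ are $O(K^{19}\rho)$.
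\item[(ii)] The multiplier $\Lambda$ does not lie in $[K^{-600},K^{600}]$.
\item[(iii)] If $\Lambda<K^{-600}$, then $p=K^{-300}n_{-300}/|n_{-300}|^2$.
\item[(iv)] If $\Lambda>K^{600}$, then $p$ is the vertex opposite the facet with light index $300$.
\end{itemize}

\paragraph{Proof of assertion (i).}
Let $j_0\in I$ be an index nearest to $\frac12\log_K\Lambda$, with $j_0=-300$ if $\Lambda=0$. Then $K^{j_0}+\Lambda K^{-j_0}\leq2K^{1/2}\rho$. Choose $19$ consecutive light indices including $j_0$. For each of them, \eqref{eq:z} and~\eqref{eq:upper} give $\ip{b_j}{z}\leq2K^{19}\rho$. By Lemma~\ref{lem:vectors}(b) and compactness of the unit sphere, $|z|=O(K^{19}\rho)$.

Take the mixed coordinates for $X=\{j\in I:s_j=0\}$, and let $\mu=\max_j|\zeta_j|$. We have $\zeta_j=K^j$ on $X$ and $\zeta_j=-\Lambda K^{-j}$ on $I\setminus X$. So each of these two sets contains at most one index with $|\zeta_j|>\mu/K$. Counting the heavy indices, there are at most $15$ such indices in $J$. By Lemma~\ref{lem:vectors}(a), their contribution to $\sum_j\zeta_jb_j$ has norm at least a constant times $\mu$. The other indices contribute $O(\mu/K)$. So~\eqref{eq:mixed} gives $\mu=O(|z|)$, and we conclude by~\eqref{eq:z}.

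\paragraph{Proof of assertion (ii).}
Suppose $\Lambda=K^{2t}$ with $|t|\leq300$, so that $\rho=K^t$. Choose $k\in H$ with $|h_k-t|\leq25$. Both $a_k$ and $\Lambda c_k$ are at least $K^{t+25}$. By~(i), $s_k=(1+o(1))a_k$ and $\lambda_k=(1+o(1))\Lambda c_k$. These are positive, and
\[
s_k/\lambda_k=(1+o(1))K^{2(h_k-t)}\in[K^{-51},K^{51}].
\]
By Lemma~\ref{lem:partial}, the same ratio lies between $K^{2(h_k-g_k)-100}$ and $K^{2(h_k-g_k)+100}$. By~\eqref{eq:g}, it is thus at least $K^{100}$ or at most $K^{-100}$, a contradiction.

\paragraph{Proof of assertion (iii).}
By~(i), all the $\xi_j$ and $\eta_j$ are now $O(K^{-281})$. Since $c_j\leq K^{350}$, Equation~\eqref{eq:star} gives $s_\star=w_\star+O(K^{69})\geq1$. If $\Lambda>0$, then $s_\star/\Lambda>K^{600}>\sigma_\star^2$, contrary to Lemma~\ref{lem:partial}. Hence $\Lambda=0$, and $\xi_j=\lambda_j$ for all $j\in J$.

Let $k\in H$. Since $a_k\geq K^{-250}$, we have $s_k\geq a_k/2$. If $\lambda_k>0$, then Lemma~\ref{lem:partial} and~\eqref{eq:g} give
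\[
\xi_k=\lambda_k\geq\frac{a_k}{2\sigma_k^2}=\tfrac12K^{2g_k-h_k-50}\geq\tfrac12K^{-250},
\]
which is too large. So only light multipliers can be nonzero. In particular $p\in E$, and Lemma~\ref{lem:ends}(i) applies.

\paragraph{Proof of assertion (iv).}
By~(i), all the $\xi_j$ and $\eta_j$ are now $O(\Lambda K^{-281})$. Let $k\in H$. Since $c_k\geq K^{-250}$, we have $\lambda_k\geq\Lambda c_k/2$. If $s_k>0$, then Lemma~\ref{lem:partial} gives
\[
s_k\geq\frac{\Lambda c_k\sigma_k^2}{2w^2}=\tfrac12\Lambda K^{h_k-2g_k-50}.
\]
By~\eqref{eq:g}, the right-hand side is at least $\frac12\Lambda K^{-250}$, and it is also at least $\frac12K^{350}a_k$. This contradicts $s_k=a_k+O(\Lambda K^{-281})$. Hence $s_k=0$ for all $k\in H$. Next, \eqref{eq:star} gives $s_\star\leq d+1=O(K^{100})$, so $s_\star/\Lambda<1=\sigma_\star^2/w_\star^2$. By Lemma~\ref{lem:partial}, $s_\star=0$ as well.

Let $T=\{j\in I:s_j>0\}$. By~\eqref{eq:star},
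\[
\sum_{j\in T}c_js_j=d+1\geq K^{100},
\]
so $T$ is nonempty. For $j\in T$ we have $\xi_j=-\Lambda c_j$, hence $c_j=O(K^{-281})$. Moreover $s_j\leq K^{300}+|\eta_j|=O(\Lambda K^{-281})$. It follows that $K^{100}=O(\Lambda K^{-562})$, so $\Lambda\geq K^{661}$ for large $d$.

We can now apply Lemma~\ref{lem:ends}(ii). For $j\in J\setminus T$ we have $|\eta_j|=a_j\leq K^{350}\leq\Lambda K^{-301}$. For $j\in I$, \eqref{eq:upper} gives $\eta_j-\xi_j\leq2\Lambda K^{-j}$. Hence $T=\{300\}$. All the other average slacks vanish, so $p$ lies on all the other facets of $\Delta$. This completes the proof of Theorem~\ref{thm:high}. \qed

\section{The case of homogeneous polytopes in dimension three}\label{sec:three}

In $\R^3$ no simplex can serve as a limit. On the other hand, $3$-polytopes have many deformations that are not projective. We use the classical facts that their graphs are the $3$-connected simple planar graphs (Steinitz), that such a graph determines its faces (Whitney), and that polarity corresponds to planar duality.

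\subsection{Bending a facet}

In~\cite{ADDR}, a facet is bent by moving one suitably chosen vertex. We need to bend along an arbitrary diagonal, which requires moving all the vertices. The first part of the proof below is Steinitz's argument for the independence of the incidence conditions.

\begin{lemma}\label{lem:bend}
Let $Q$ be a $3$-polytope, and let $G$ be obtained from its graph by adding a diagonal of a facet. Then $Q$ is a limit of $3$-polytopes with graph $G$.
\end{lemma}

\begin{proof}
Place the origin inside $Q$. Regard the vertices $x$ of $Q$, and the vertices $u_F$ of $Q^\circ$ indexed by the facets $F$, as variables in $\R^3$. They satisfy one equation $\ip{u_F}{x}=1$ for each incident pair $(x,F)$. We claim that these equations have independent differentials at $Q$. The pairs occurring in a nontrivial linear relation would form a nonempty subgraph of the vertex--facet incidence graph. This graph is simple, planar and bipartite, so the subgraph has a node of degree $1$, $2$ or $3$. At that node we get a linear relation between at most three vertices of one facet of $Q$ or of $Q^\circ$. This is impossible, since such vertices are affinely independent and lie in a plane that misses the origin.

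Let the diagonal $x_1x_2$ divide the facet $F_0$ into polygons $F'$ and $F''$. Order $x_1,x_2$ so that $\ip{x_1\times x_2}{\cdot}$ is negative on the other vertices of $F'$ and positive on the other vertices of $F''$. For the vertices $x$ of $F''$, replace the equation of $(x,F_0)$ by
\[
\ip{u_{F_0}+\delta\,x_1\times x_2}{x}=1 .
\]
This changes nothing for $x=x_1,x_2$. By the implicit function theorem, for small $\delta>0$ the new system has a solution, which tends to the original one as $\delta\to0$. Put $u_{F'}=u_{F_0}$ and $u_{F''}=u_{F_0}+\delta\,x_1\times x_2$.

For each face $F$ of $G$, the form $\ip{u_F}{\cdot}$ equals $1$ on the vertices of $F$. It is less than $1$ on all the other vertices: by our choice of signs when $F\in\{F',F''\}$ and the vertex belongs to $F_0$, and by continuity otherwise. So the faces of $G$ give facets of the convex hull of the new vertices. By continuity, each is a convex polygon with the prescribed cyclic order. Every edge of one of these facets lies on a second one. As the facet adjacency graph of a polytope is connected, the convex hull has no other facets.
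\end{proof}

\subsection{Types of large treewidth}

\begin{theorem}\label{thm:three}
There is $\tau$ such that every $3$-polytope whose graph has treewidth at least $\tau$ is combinatorially equivalent to a homogeneous mono-monostatic polytope.
\end{theorem}

\begin{proof}
Call a graph \emph{good} if it is the graph of a homogeneous mono-monostatic $3$-polytope. L\'angi~\cite[Corollary~2]{La} constructs a homogeneous $3$-polytope whose equilibria are nondegenerate, with one stable and one unstable equilibrium. By the Poincar\'e--Hopf relation it has no saddle~\cite[Section~2]{La}. So good graphs exist.

Let $G$ be a $3$-connected simple planar graph, and suppose that deleting one edge of $G$ gives a good graph. That edge is a diagonal of a face, so $G$ is good by Lemma~\ref{lem:bend} and Corollary~\ref{cor:transfer}. The same holds if contracting one edge of $G$ gives a good graph, with no parallel edges arising. Indeed, contraction is dual to deletion, so we apply Lemma~\ref{lem:bend} to the polar, take polars again, and then use Corollary~\ref{cor:transfer}.

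Fix a good graph $G_0$. It is not the graph of the tetrahedron. If it is a wheel, we add a diagonal to its rim, which gives a good graph that is not a wheel. So we may assume that $G_0$ is not a wheel. By Robertson and Seymour~\cite{RS}, for each planar graph there is $\tau$ such that every graph of treewidth at least $\tau$ contains it as a minor. Take this $\tau$ for $G_0$, and let $G$ be the graph of a $3$-polytope, of treewidth at least $\tau$.

We now use Seymour's splitter theorem~\cite{Se}, in the following form~\cite[Chapter~12]{Ox}. If a $3$-connected simple graph $G_0$, other than a wheel, is a minor of a $3$-connected simple graph $G$, then there is a sequence of $3$-connected simple graphs from $G$ to a copy of $G_0$, each obtained from the previous one by deleting or contracting a single edge. In our case all these graphs are planar. Going through the sequence backwards shows that $G$ is good.
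\end{proof}

\begin{remark}
Theorem~\ref{thm:three} gives only a sufficient condition. Pyramids and prisms have bounded treewidth, and we do not know whether any of them can be homogeneous and mono-monostatic in $\R^3$.
\end{remark}

\end{document}
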